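\documentclass[a4paper,english]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\mathrm{W[1]}}
\newcommand{\graphs}{\mathcal{G}}
\newcommand{\loopG}{\mathcal{G}^\circ}
\newcommand{\homs}{\mathsf{Hom}}
\newcommand{\isos}{\mathsf{Iso}}
\newcommand{\cliques}{\mathsf{Clique}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\taumins}{\tau\text{-}\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Counting Restricted Homomorphisms via One Recurrence and One Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Roth [ESA 17] classified the parameterized complexity of counting homomorphisms from a small pattern graph to a large host graph when prescribed pairs of pattern vertices must receive different images. The problem is fixed-parameter tractable if the loop-free graphs obtained by identifying such pairs have bounded treewidth, and it is $\#\W$-hard otherwise. His proof combines Möbius inversion over matroid lattices, Rota's sign theorem and the dichotomy for linear combinations of homomorphism counts, which itself builds on the dichotomy of Dalmau and Jonsson.

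We give a short proof of the full theorem, including its running time bound, that uses none of these results. First we remove the inequalities one at a time by deletion and contraction. Then we construct a host graph with adjustable sizes such that the number of restricted homomorphisms is a polynomial in these sizes, and one of its coefficients is a known non-zero multiple of the number of $k$-cliques in a given graph. We quote only the Excluded Grid Theorem and the standard algorithm for patterns of small treewidth.
\end{abstract}

\section{Introduction}
Since Valiant's work on the permanent \cite{valiant} it has been known that counting can be hard even where deciding is easy. Parameterized counting complexity \cite{flumgrohe} studies this phenomenon for small patterns $H$ in large hosts $G$. It asks which families of patterns can be counted in time $g(|V(H)|)\cdot |V(G)|^{O(1)}$, and for which families the problem is $\#\W$-hard, that is, at least as hard as counting cliques. For homomorphisms the answer depends on treewidth, as shown by Dalmau and Jonsson \cite{dj}. For subgraphs it depends on the matching number, as shown by Curticapean and Marx \cite{cm}.

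Curticapean, Dell and Marx \cite{cdm} explained the second dichotomy in terms of the first. By an identity of Lovász \cite{lovasz}, subgraph counts are linear combinations of homomorphism counts, and they proved that every such combination is as hard as its hardest term (see also Chen and Mengel \cite{chenmengel}). Roth \cite{roth17} extended this approach to homomorphisms that must separate the endpoints of all edges of a second graph $\tau(H)$ on $V(H)$. These \emph{graphically restricted homomorphisms} include embeddings and locally injective homomorphisms. He showed that their number is
\begin{equation}
\label{eqn:roth}
\#\homs_\tau(H,G)=\sum_{\rho}\mu(\emptyset,\rho)\cdot\#\homs(H/\rho,G)\,,
\end{equation}
where $\rho$ ranges over the lattice of flats of the graphic matroid of $\tau(H)$ and $\mu$ is the Möbius function of that lattice. Rota's theorem on the sign of $\mu$ \cite{rota} prevents isomorphic terms from cancelling, and hardness then follows from \cite{cdm} and \cite{dj}. The journal version \cite{roth21} and the extension to queries by Dell, Roth and Wellnitz \cite{drw} also rest on Rota's theorem and on the hardness of linear combinations. For the latter, Curticapean \cite{cfi} gives a transparent proof by successive ``filters''.

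The shortest complete proof that we can assemble from this literature has five stages:
\begin{enumerate}
\item[(1)] Establish (\ref{eqn:roth}) by Möbius inversion.
\item[(2)] Rule out cancellation by Rota's theorem.
\item[(3)] Filter the terms by their number of vertices, using interpolation.
\item[(4)] Filter them by the colors they use, by inclusion-exclusion or by Cai--Fürer--Immerman graphs.
\item[(5)] Reduce counting cliques to the resulting colored problem, using a grid minor.
\end{enumerate}

\subsection{Our results}
We prove Roth's theorem from two elementary lemmas. One replaces stages (1) and (2), and the other replaces stages (3) to (5). Write $\taumins(H)$ for the set of loop-free graphs that arise from $H$ by identifying vertices along edges of $\tau(H)$.

\begin{theorem}[Roth \cite{roth17}, intuitive version]
\label{thm:intro}
If the graphs in $\taumins(H)$ have bounded treewidth as $H$ ranges over the allowed patterns, then computing $\#\homs_\tau(H,G)$ is fixed-parameter tractable. If they do not, it is $\#\W$-hard. In either case time $g(|V(H)|)\cdot|V(G)|^{w+1}$ suffices, where $w$ is the largest treewidth in $\taumins(H)$ and $g$ is computable.
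\end{theorem}

The precise statement is Theorem~\ref{thm:main} in Section~\ref{sec:main}. We reduce directly from counting cliques, so the hardness results of \cite{dj} and \cite{cdm} are not assumed. In fact they follow from our second lemma. We explain this in Section~\ref{sec:lincombs}, where we also recover Roth's result on linear combinations.

\subsection{Techniques}
An inequality $\varphi(u)\neq\varphi(v)$ can be eliminated by first ignoring it and then subtracting the maps with $\varphi(u)=\varphi(v)$. Each subtraction costs the pattern exactly one vertex. The sign of every final term is therefore determined by its number of vertices, and nothing cancels. This is the classical argument for the alternating coefficients of the chromatic polynomial (see Read \cite{read}), with the graph $H$ carried along.

To isolate a term $F$, we give every vertex and every edge of $F$ a label with a range of adjustable size. A host vertex is a vertex of $F$ together with values for the labels around it, and adjacent host vertices must agree on the labels they share. If a pattern covers a vertex of $F$ twice, or fails to use an edge, then some label can be chosen twice. If it misses a vertex, then some label is not chosen at all. Hence the multilinear coefficient in the range sizes sees only copies of $F$. Further labels, treated in the same way, encode a clique.

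Hosts with shared labels, and the count of homomorphisms into them by connected components, are due to Kopparty and Rossman \cite[Section~6]{kr}, who used them to bound homomorphism domination exponents. Encoding a clique along the rows and columns of a grid minor is standard \cite{gss,dj}, and we phrase it with connected sets as Marx does \cite{marx}. Interpolation in the sizes of color classes is standard as well, see \cite{cfi}. What we have not found in earlier work is the observation that one coefficient for one such host does the work of stages (3) to (5), or a proof of Roth's theorem by deletion and contraction.

\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$, and $\#S$ or $|S|$ for the size of a set $S$. A polynomial in $r$ variables that has degree at most $d$ in each of them is determined by its values on $[d+1]^r$. By Lagrange interpolation in one variable after another, each coefficient is a linear combination of these values with rational weights that are computable from $d$ and $r$.

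\subsection{Graphs and homomorphisms}
Graphs are finite and undirected and have no multiple edges. The class $\loopG$ allows selfloops and the class $\graphs$ does not. We write $K[U]$ for the subgraph of $K$ induced by $U$, and $c(K)$ for the number of connected components of $K$. The graph without vertices has $c=0$ and does not count as connected.

For a set $A$ of pairs of vertices of $H$, the graph $H/A$ arises by identifying the two vertices of every pair in $A$. Parallel edges are merged and selfloops are kept. We abbreviate $H/\{e\}$ to $H/e$.

The set $\homs(K,G)$ consists of the maps $V(K)\to V(G)$ that send edges to edges, and $\isos(K,G)$ is the set of isomorphisms. Note that $\homs(K,G)$ is empty if $K$ has a selfloop and $G\in\graphs$. The set of $k$-cliques of a graph $X$ is $\cliques_k(X)$.

We write $\tw(F)$ for the treewidth of $F$, and $\tw(\mathcal{M})$ for the maximum treewidth in a finite set $\mathcal{M}$ of graphs. Treewidth enters only through the following two theorems, on which the earlier proofs also depend.

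\begin{theorem}[Díaz, Serna and Thilikos \cite{dst}, see also \cite{cdm}]
\label{thm:dp}
Given $F,G\in\graphs$, the number $\#\homs(F,G)$ can be computed deterministically in time $g(|V(F)|)\cdot|V(G)|^{\tw(F)+1}$ for a computable function $g$.
\end{theorem}

\begin{theorem}[Excluded Grid Theorem, Robertson and Seymour \cite{rs}]
\label{thm:grid}
For every $k$, all graphs of sufficiently large treewidth contain the $k\times k$ grid as a minor.
\end{theorem}

We say that $F$ has \emph{$k$ crosses} if there are sets $S_1,\dots,S_k\subseteq V(F)$ such that every $F[S_i]$ is connected, any two of the sets intersect, and no vertex lies in three of them. A graph with a $k\times k$ grid minor has $k$ crosses. Indeed, if $B_{ij}$ is the branch set in row $i$ and column $j$, take $S_i=\bigcup_{j}(B_{ij}\cup B_{ji})$. This set is connected because row $i$ and column $i$ meet in $B_{ii}$, and the vertices of $B_{ij}$ lie in $S_i$ and $S_j$ and in no other of the sets.

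\subsection{Parameterized counting}
A problem with parameter $k$ is \emph{fixed-parameter tractable} (FPT) if instances of size $n$ can be solved in time $g(k)\cdot n^{O(1)}$ with $g$ computable. As in \cite{roth17}, a problem is \emph{$\#\W$-hard} if an oracle for it lets us compute $\#\cliques_k(X)$ from $X\in\graphs$ and $k\geq 1$ in time $g(k)\cdot|V(X)|^{O(1)}$, using only queries whose parameter is at most $g(k)$.

\section{Graphically restricted homomorphisms}
\label{sec:main}
For the induction it is convenient to record the inequalities in a separate graph $I$.

\begin{definition}
Let $H\in\loopG$ and $I\in\graphs$ have the same vertex set. For $G\in\graphs$ put
\[ \homs(H,I;G):=\{\varphi\in\homs(H,G)\mid \varphi(u)\neq\varphi(v)\text{ for all }\{u,v\}\in E(I)\}\,. \]
The graphs $H/A$ with $A\subseteq E(I)$ are the \emph{contractions} of $(H,I)$.
\end{definition}

\begin{definition}[\cite{roth17}]
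A \emph{graphical restriction} is a computable map $\tau:\graphs\to\graphs$ with $V(\tau(H))=V(H)$ for all $H$. We put $\homs_\tau(H,G):=\homs(H,\tau(H);G)$. The contractions of $(H,\tau(H))$ without selfloops are the \emph{$\tau$-minors} of $H$, and they form the set $\taumins(H)$. For a class $C\subseteq\graphs$ let $\taumins(C):=\bigcup_{H\in C}\taumins(H)$. The problem $\#\homs_\tau(C)$ asks for $\#\homs_\tau(H,G)$ on input $H\in C$ and $G\in\graphs$, with parameter $|V(H)|$.
\end{definition}

The first lemma removes the inequalities. Lists may contain repetitions, and their entries are taken up to isomorphism.

\begin{lemma}
\label{lem:list}
From $(H,I)$ one can compute a finite list $L(H,I)$ of contractions of $(H,I)$, containing each of them at least once, such that for all $G\in\graphs$
\begin{equation}
\label{eqn:list}
\#\homs(H,I;G)=\sum_{K\in L(H,I)}(-1)^{|V(H)|-|V(K)|}\cdot\#\homs(K,G)\,.
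\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|E(I)|$. If $I$ has no edges, the list consists of $H$ alone. Otherwise pick an edge $e=\{u,v\}$ of $I$ and let $J:=I-e$. Both $J$ and $J/e$ are free of selfloops and have fewer edges than $I$. A map $\varphi\in\homs(H,J;G)$ either satisfies $\varphi(u)\neq\varphi(v)$ or is a map on the vertices of $H/e$. Hence
\[ \#\homs(H,I;G)=\#\homs(H,J;G)-\#\homs(H/e,J/e;G)\,. \]
Let $L(H,I)$ be the concatenation of $L(H,J)$ and $L(H/e,J/e)$. As $H/e$ has one vertex less than $H$, this gives (\ref{eqn:list}). The list has the required entries, because the graphs $H/A$ with $e\notin A$ are exactly the contractions of $(H,J)$, and those with $e\in A$ are exactly the contractions of $(H/e,J/e)$.
\end{proof}

Next we construct the host. Let $F\in\graphs$ have crosses $S_1,\dots,S_k$, and let $X\in\graphs$ be the graph whose cliques we wish to count. Let
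\[ \cZ:=\{\{u\}\mid u\in V(F)\}\cup E(F)\,. \]

\begin{definition}
\label{def:host}
Let $t=(t_Z)_{Z\in\cZ}$ be a vector of positive integers. A \emph{label} at $u\in V(F)$ is a pair $(x,y)$ of maps as follows:
\begin{itemize}
\item $x$ assigns a vertex $x(i)\in V(X)$ to every $i$ with $u\in S_i$. If there are two such indices, the two assigned vertices must be adjacent in $X$.
\item $y$ assigns a number $y(Z)\in[t_Z]$ to every $Z\in\cZ$ with $u\in Z$.
\end{itemize}
Two labels $(x,y)$ and $(x',y')$ \emph{agree} if $x=x'$ and $y=y'$ wherever both sides are defined. The vertices of $G_t$ are the triples $(u,x,y)$ where $(x,y)$ is a label at $u$. Two of them, $(u,x,y)$ and $(u',x',y')$, are adjacent if $\{u,u'\}\in E(F)$ and their labels agree.
\end{definition}

Since $F$ has no selfloops, neither has $G_t$.

\begin{lemma}
\label{lem:host}
For every $K\in\loopG$, the number $\#\homs(K,G_t)$ is a polynomial in $t$ of degree at most $|V(K)|$ in each variable. Its coefficient of $\prod_{Z\in\cZ}t_Z$ equals
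\[ \#\isos(K,F)\cdot k!\cdot\#\cliques_k(X)\,. \]
\end{lemma}
\begin{proof}
A homomorphism from $K$ to $G_t$ consists of some $\psi\in\homs(K,F)$ and, for every $w\in V(K)$, a label $(x_w,y_w)$ at $\psi(w)$, such that the labels of adjacent vertices agree. Fix $\psi$. The maps $x_w$ and the maps $y_w$ are chosen independently of each other. The number $N_\psi$ of choices for $(x_w)_{w\in V(K)}$ does not depend on $t$. The value $y_w(Z)$ is defined precisely for $w\in\psi^{-1}(Z)$, and agreement says that it is constant on each component of $K[\psi^{-1}(Z)]$. Therefore
\begin{equation}
\label{eqn:poly}
\#\homs(K,G_t)=\sum_{\psi\in\homs(K,F)}N_\psi\cdot\prod_{Z\in\cZ}t_Z^{\,c(K[\psi^{-1}(Z)])}\,,
\end{equation}
which is a polynomial with the stated degree bound.

We determine when all exponents are $1$. As $F$ has no selfloops, $\psi^{-1}(u)$ is an independent set, so the exponent of $t_{\{u\}}$ is $|\psi^{-1}(u)|$. These exponents are all $1$ if and only if $\psi$ is bijective. In that case the preimage of an edge $Z$ of $F$ consists of two vertices, and the exponent of $t_Z$ is $1$ if and only if they are adjacent in $K$. So the monomial $\prod_Z t_Z$ arises exactly from the isomorphisms $\psi$.

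Finally, let $\psi$ be an isomorphism and use it to identify $K$ with $F$. Since $F[S_i]$ is connected, agreement says that $x_u(i)$ is one and the same vertex $v_i$ of $X$ for all $u\in S_i$. Since any two crosses meet, a tuple $(v_1,\dots,v_k)$ gives valid labels if and only if its entries are pairwise adjacent. These tuples are the ordered $k$-cliques of $X$, so $N_\psi=k!\cdot\#\cliques_k(X)$.
\end{proof}

The classification follows by inserting the second lemma into the first.

\begin{theorem}[Theorem~\ref{thm:intro}, restated]
\label{thm:main}
For every graphical restriction $\tau$ the following holds.
\begin{enumerate}
\item[(a)] Given $H,G\in\graphs$, the number $\#\homs_\tau(H,G)$ can be computed deterministically in time $g(|V(H)|)\cdot|V(G)|^{\tw(\taumins(H))+1}$ for a computable function $g$.
\item[(b)] For every recursively enumerable class $C\subseteq\graphs$, the problem $\#\homs_\tau(C)$ is FPT if the treewidth of $\taumins(C)$ is bounded, and $\#\W$-hard if it is unbounded.
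\end{enumerate}
\end{theorem}
\begin{proof}
For (a), compute $L(H,\tau(H))$, which takes time bounded by a computable function of $|V(H)|$. Entries with selfloops contribute zero to (\ref{eqn:list}). All other entries are $\tau$-minors of $H$, and we evaluate their terms by Theorem~\ref{thm:dp}. This also proves the first half of (b).

Now let $\taumins(C)$ have unbounded treewidth, and let $X$ and $k$ be given, with $n:=|V(X)|\geq1$. Enumerate $C$ until a graph $H$ appears that has a $\tau$-minor $F$ with $k$ crosses. Each candidate can be tested by brute force, and the search ends by Theorem~\ref{thm:grid}. It does not involve $X$, so its running time and $h:=|V(H)|$ are computable functions of $k$.

Let $G_t$ be as in Definition~\ref{def:host} and put $L:=L(H,\tau(H))$. By Lemmas~\ref{lem:list} and~\ref{lem:host}, the function $p(t):=\#\homs_\tau(H,G_t)$ is a polynomial of degree at most $h$ in each variable. Only entries of $L$ isomorphic to $F$ contribute to its coefficient of $\prod_Z t_Z$, and all of them have $|V(F)|$ vertices. This coefficient is therefore
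\begin{equation}
\label{eqn:coefficient}
(-1)^{h-|V(F)|}\cdot\Big(\sum_{K\in L}\#\isos(K,F)\Big)\cdot k!\cdot\#\cliques_k(X)\,.
\end{equation}
The sum in parentheses is computable from $k$, and it is positive because $F$ occurs in $L$. So we query the oracle on $(H,G_t)$ for all $t\in[h+1]^{\cZ}$, interpolate the coefficient (\ref{eqn:coefficient}), and divide to obtain $\#\cliques_k(X)$.

A vertex of $F$ lies in at most two crosses and in at most $h$ members of $\cZ$. Hence each queried graph $G_t$ has at most $h(h+1)^h\cdot n^2$ vertices. The number of queries and their parameter $h$ depend only on $k$, so the reduction runs in time $g(k)\cdot n^{O(1)}$ for a computable $g$.
\end{proof}

\section{Extension to linear combinations}
\label{sec:lincombs}
The same coefficient handles the sums considered in \cite[Section~6]{roth17}. A \emph{combination} is a finite list of triples $(a_j,H_j,I_j)_{j\in[\ell]}$, where $a_j$ is a positive rational number and $H_j,I_j\in\graphs$ have the same vertex set. Its value on $G$ is $\sum_j a_j\cdot\#\homs(H_j,I_j;G)$, and its parameter is $\ell+\max_j|V(H_j)|$. Following Roth, we call it \emph{congruent} if all numbers $|V(H_j)|$ have the same parity.

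\begin{corollary}[\cite{roth17}]
Let $\mathcal{A}$ be a recursively enumerable set of combinations, and let $\mathcal{M}$ be the set of loop-free contractions of the pairs $(H_j,I_j)$ occurring in them. Evaluating a given member of $\mathcal{A}$ on a given graph $G$ is FPT if $\mathcal{M}$ has bounded treewidth. It is $\#\W$-hard if $\mathcal{M}$ has unbounded treewidth and all members of $\mathcal{A}$ are congruent.
\end{corollary}
\begin{proof}
For the algorithm, evaluate every summand by Lemma~\ref{lem:list} and Theorem~\ref{thm:dp}. For hardness, search $\mathcal{A}$ for a combination in which some pair has a loop-free contraction $F$ with $k$ crosses, and proceed as in Theorem~\ref{thm:main} with $h:=\max_j|V(H_j)|$. The factor in front of $k!\cdot\#\cliques_k(X)$ is now
\[ \sum_{j=1}^{\ell}a_j\cdot(-1)^{|V(H_j)|-|V(F)|}\sum_{K\in L(H_j,I_j)}\#\isos(K,F)\,. \]
By congruence its non-zero terms have the same sign, and by the choice of $F$ there is at least one.
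\end{proof}

Lemma~\ref{lem:host} also applies to any finite sum $\sum_K a(K)\cdot\#\homs(K,G)$ over pairwise non-isomorphic graphs $K\in\graphs$, with rational coefficients of arbitrary signs. If $F$ is one of these graphs, has $k$ crosses and satisfies $a(F)\neq0$, then the factor is $a(F)\cdot\#\isos(F,F)\neq0$. The same reduction thus proves $\#\W$-hardness for every recursively enumerable family of such sums whose non-zero terms have unbounded treewidth. This is the hardness theorem of \cite{cdm}, and for sums with a single term it is that of \cite{dj}.

\section{Conclusion and further work}
The dichotomy for graphically restricted homomorphisms needs only the recurrence of Lemma~\ref{lem:list} and the polynomial (\ref{eqn:poly}), together with the two quoted facts about treewidth. Its applications in \cite{roth17}, to locally injective homomorphisms and to injectivity on $r$-neighborhoods, follow from Theorem~\ref{thm:main} as they do there.

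We made no attempt to economize on oracle queries, of which we use $(h+1)^{|V(F)|+|E(F)|}$. The filters of \cite{cfi} are far more efficient and yield $\#\mathrm{P}$-hardness results as well. It would be interesting to know whether a single host graph can achieve this efficiency with an equally short analysis.

\end{document}
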